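\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Av}{\mathop{\rm Av}}
\begin{document}

\title{Exact topological phase diagram of the p-band honeycomb superfluid with on-site rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spinless fermions in the p bands of a honeycomb optical lattice with on-site rotation were found numerically, at one interaction strength and above a critical rotation, to form topological superfluids with TKNN numbers $\pm1$ and $2$. We obtain the determinant of the Bogoliubov--de Gennes matrix of this superfluid in closed form. It gives every gap closing and a formula for the TKNN number at all chemical potentials, rotation speeds and pairing amplitudes. Exactly seven values occur, $-2,-1,\dots,4$, of which $-2$, $3$ and $4$ are new. We prove that each of the seven phases is the mean-field ground state at weak attraction $U$ in an explicit window. The proof keeps the Hartree and exchange terms and allows all competing states of period up to $e^{c/U}$. In particular, any nonzero rotation supports a non-Abelian superfluid at weak coupling.
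\end{abstract}

\textbf{PACS} number(s): 67.85.Lm, 03.65.Vf, 74.20.-z

\section{Introduction}

A gapped two-dimensional superfluid without time-reversal symmetry is classified by the TKNN number $I$ of its negative-energy quasiparticle bands \cite{tknn}. When $I\neq0$ it is a topological superfluid (TS) with chiral Majorana edge modes, and when $I$ is odd its vortices are non-Abelian \cite{read,kitaev}. Cold-atom proposals for a TS often use a p-wave resonance \cite{gurarie}, or spin-orbit coupling together with a Zeeman field \cite{zhang,sato}.

The p bands of the honeycomb lattice offer another route. Wu showed that on-site rotation (OSR) \cite{gem} turns them into Chern bands \cite{wu}. Lee, Wu and Das Sarma showed that without OSR an on-site attraction gives f-wave pairing \cite{lee}. Huang, Yang and Wan combined the two \cite{hyw}. They minimized a three-parameter mean-field energy numerically at $U=3t_\parallel$. Above a rotation speed of about $0.4t_\parallel$ to $0.6t_\parallel$, a charge density wave (CDW) disappears, the pairing fields on the two sublattices satisfy $\Delta_A=-\Delta_B$, and phases with $I=-1,1,2$ appear. That calculation covers one window of parameters. It also leaves out larger unit cells, although p-band pairing can produce them \cite{hung}.

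Here we determine the phase diagram of this superfluid completely (Theorem 2). There are three further phases: a non-Abelian one with $I=3$, and Abelian ones with $I=4$ and $I=-2$. One phase boundary is a gap closing at six momenta that are not high-symmetry points. We also prove that all these phases are self-consistent ground states at weak coupling (Theorem 1). There the CDW is absent, and so is the threshold in rotation speed.

Large TKNN numbers have been found in other cold-atom models, namely a triangular lattice with a non-Abelian gauge field \cite{hao1} and a spinful square lattice with OSR \cite{hao2}. Zeros of the gap function away from symmetry points, and their effect on $I$, were studied recently in a continuum Chern band \cite{lenir}. Reading gap closings from a determinant follows the treatment of the Rashba model in \cite{sato}. Rigorous results on the structure of mean-field ground states exist for the attractive Hubbard model with real spin-independent hopping \cite{bls} and for continuum BCS functionals \cite{bhs,dghl}. They do not cover orbital-dependent hopping with broken time reversal.

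Section 2 introduces the model, computes the determinant and finds the ground state. Section 3 derives the topological phase diagram and its Majorana modes. Section 4 concludes.

\section{Model and Weak-Coupling Ground State}

Let $\vec e_1,\vec e_2,\vec e_3$ be the unit vectors from an A site to its B neighbors, and put $p_{\vec r,j}=\vec e_j\cdot(p_{\vec rx},p_{\vec ry})$. The Hamiltonian of \cite{hyw} is
\begin{equation}
\hat H=t_\parallel\!\sum_{\vec r\in A,\,j}\!\big(p^\dagger_{\vec r,j}p_{\vec r+\vec e_j,j}+{\rm H.c.}\big)
-\sum_{\vec r}\big(U\hat n_{\vec rx}\hat n_{\vec ry}+\Omega\,\hat l_{\vec r,z}+\mu\,\hat n_{\vec r}\big),
\end{equation}
with $U,\Omega>0$. \emph{We measure energies in units of $t_\parallel/2$.} The integral $\int dk$ is the average over the Brillouin zone. We write $c,C$ for positive constants, and $A\asymp B$ for $cB\le A\le CB$.

Let $(\sigma_1,\sigma_2,\sigma_3)=(\sigma_z,\sigma_x,\sigma_y)$ act on $(p_x,p_y)$, so that $l_z=\sigma_3$. The Pauli matrices $\eta_i$ and $\tau_i$ act on the sublattice and particle-hole indices. We have $2\vec e_j\vec e_j^{\,T}=1+\mathbf n_j\cdot\boldsymbol\sigma$, where the $\mathbf n_j$ are unit vectors in the 1--2 plane at mutual angles $2\pi/3$. With $z_j=e^{ik\cdot\vec e_j}$, the hopping block of the Bloch Hamiltonian $h(k)$ is $f+\mathbf g\cdot\boldsymbol\sigma$, where $f=\sum z_j$ and $\mathbf g=\sum z_j\mathbf n_j$. Write
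\[
f=\rho e^{i\varphi},\quad s=\rho^2\in[0,9],\quad e^{-i\varphi}\mathbf g=\mathbf a-i\mathbf b,\quad w=a_1b_2-a_2b_1,
\]
with $\mathbf a,\mathbf b$ real. Since $z_1z_2z_3=1$, we have $|\mathbf g|^2=(9-s)/2$ and $\mathbf g\cdot\mathbf g=f^2-3\bar f$. Hence
\begin{equation}\label{geo}
\begin{gathered}
a^2+b^2=\tfrac12(9-s),\qquad a^2-b^2=s-3\rho\cos3\varphi,\\
16w^2=3(1-\rho)(3+\rho)^3+24\rho^3(1+\cos3\varphi),\\
sb^2-w^2=\tfrac9{16}(s-1)(9-s).
\end{gathered}
\end{equation}
The critical values of $s(k)$ are $9$ (at $\Gamma$), $1$ (at the three $M$ points) and $0$ (at $K,K'$).

Consider the pairing term $-\sum_{\vec r}(\Delta_{\vec r}\,p^\dagger_{\vec rx}p^\dagger_{\vec ry}+{\rm H.c.})$ with $\Delta_A=-\Delta_B=\Delta\ge0$. Multiply the hole components by $-i\eta_3\sigma_3$ and, when computing the spectrum, absorb $e^{i\varphi}$ into the B components. The Bogoliubov--de Gennes (BdG) matrix becomes
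\begin{equation}\label{bdg}
\begin{gathered}
H(k)=X+\tau_3S+\Delta\tau_1,\\
X=\rho\eta_1-\Omega\sigma_3,\qquad S=\eta_1\,\mathbf a\cdot\boldsymbol\sigma+\eta_2\,\mathbf b\cdot\boldsymbol\sigma-\mu,
\end{gathered}
\end{equation}
where $X+S=h-\mu$. The antiunitary map that reverses all $\eta_i$ and $\sigma_i$, combined with $\tau_2$, sends $H$ to $-H$. So the eigenvalues are $\pm E_i(k)$ with $0\le E_1\le\dots\le E_4$. Conjugation by $\tau_1\sigma_3$ sends $\mu$ to $-\mu$. We abbreviate
\[
d=\Delta^2,\qquad \nu=\mu^2-\Omega^2,\qquad y=\mu^2+\Delta^2-\Omega^2 .
\]

\medskip\noindent\textbf{Proposition.} \emph{The determinant $D=\det H(k)=(E_1E_2E_3E_4)^2$ is}
\begin{equation}\label{det}
\begin{gathered}
D=P(s)^2+\Delta^2Z,\\
P(s)=y^2-9y+18d+(9-y-2d-4\Omega^2)\,s,\\
Z=64\mu^2w^2+36\Omega^2(s-1)(9-s).
\end{gathered}
\end{equation}

\noindent\emph{Proof.} The off-diagonal blocks of $H$ are scalar, so $D=\det[(S+X)(S-X)+d]$. Expanding,
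\[
S^2-X^2+[X,S]+d=c_0+2\sum_{ij}V_{ij}\eta_i\sigma_j,\qquad c_0=y+a^2+b^2-s .
\]
With $\mathbf a^\perp=(-a_2,a_1)$, the rows of $V$ are
\[
(-\mu\mathbf a-i\Omega\mathbf a^\perp,\ \rho\Omega),\qquad(-\mu\mathbf b-i\Omega\mathbf b^\perp,\ 0),\qquad(i\rho\mathbf b,\ -w).
\]
Let $T_1$ be the trace of $VV^T$ and $T_2$ the sum of its principal $2\times2$ minors. Then
\[
\det\Big(c_0+2\sum V_{ij}\eta_i\sigma_j\Big)=(c_0^2-4T_1)^2-64(T_2+c_0\det V).
\]
For diagonal $V$ this follows from the eigenvalues $c_0+2\sum_i\varepsilon_iV_{ii}$, where $\varepsilon_i=\pm1$ and $\varepsilon_1\varepsilon_2\varepsilon_3=-1$. It extends to real $V$ by rotating $\eta$ and $\sigma$, and to complex $V$ because it is polynomial. In our case
\[
VV^T=\begin{pmatrix}\nu a^2+s\Omega^2&\nu\,\mathbf a\cdot\mathbf b&-i\mu\rho\,\mathbf a\cdot\mathbf b\\ \nu\,\mathbf a\cdot\mathbf b&\nu b^2&-i\mu\rho b^2\\ -i\mu\rho\,\mathbf a\cdot\mathbf b&-i\mu\rho b^2&w^2-sb^2\end{pmatrix}.
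\]
Put $Z_0=\nu w^2+\Omega^2sb^2$. Then $\det V=-Z_0$, and $(\mathbf a\cdot\mathbf b)^2=a^2b^2-w^2$ gives $T_2=(c_0-d)Z_0$. Thus $D=(c_0^2-4T_1)^2+64dZ_0$. By (\ref{geo}), $c_0^2-4T_1=P(s)$ and $64Z_0=Z$. \hfill$\square$

\medskip
Two polynomials will describe phase boundaries:
\begin{equation}\label{FMN}
\begin{aligned}
F_M&=P(1)=(y-1)(y-9)+16d-4\Omega^2=(y+3)^2-16\mu^2+12\Omega^2,\\
F_N&=(9-y)^2+4y\Omega^2+4d(9-y).
\end{aligned}
\end{equation}
For $s<1$ the sign of $Z$ is not evident. There we set
\[
u=y+3\rho,\qquad\beta=3(1-\rho)(3+\rho),\qquad\kappa=\nu(3+\rho)^2+4\rho^2\Omega^2 .
\]
Substitution gives
\begin{equation}\label{small}
P=u^2+d\beta-\kappa,\qquad Z=4\beta\kappa+96\mu^2\rho^3(1+\cos3\varphi),
\end{equation}
and
\begin{equation}\label{u0}
d\beta+\kappa=-\tfrac13\rho F_N\qquad\text{when }u=0 .
\end{equation}

At $\Delta=0$ we have $\det(h-\mu)=P(s)$. This is affine in $s$, with $P(0)=y(y-9)$ and $P(9)=(y-9)^2-36\Omega^2$. So $\mu$ lies in one of the two outer bands when $9\le y\le9+6\Omega$, and in one of the two inner bands when $y$ is between $0$ and $9-6\Omega$.

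We call $(\mu,\Omega)$ \emph{regular} if, at $\Delta=0$, the function $P$ has a simple root $s_0\in(0,9)$ with $s_0\ne1$, and $F_N\neq0$ in case $-3<y<0$. For each $\Omega$ this excludes only finitely many values of $\mu$ in the bands. At a regular point, $Z>0$ on the whole Fermi curve $s(k)=s_0$. For $s_0>1$ this is clear from (\ref{det}). For $s_0<1$, (\ref{small}) gives $\kappa=u^2$ and $Z\ge4\beta u^2$, and (\ref{u0}) rules out $u=0$.

We now set up the full mean-field problem. A quasi-free state is described by its generalized one-body density matrix $G$, with $0\le G\le1$ \cite{bls}. It is $L$-periodic if it is invariant under translation by $L$ times every lattice vector. Its local data $x(G)$ consist of
\[
\alpha_{\vec r}=\langle p_{\vec ry}p_{\vec rx}\rangle,\qquad n_{\vec r}=\langle\hat n_{\vec r}\rangle,\qquad\mathbf m_{\vec r}=\langle p_{\vec r}^\dagger\boldsymbol\sigma p_{\vec r}\rangle .
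\]
Let $\Tr$ and $\Av$ be the trace and the sum over sites, both taken per unit cell, and put $\|x\|^2=\Av(|\alpha|^2+n^2+|\mathbf m|^2)$. By Wick's theorem the expectation of $\hat H$ per cell is, up to a constant,
\begin{equation}\label{E}
\begin{gathered}
\mathcal E(G)=\tfrac12\Tr H_{\Delta=0}\,G+W(x(G)),\\
W(x)=-U\Av\big[|\alpha|^2+\tfrac14n^2-\tfrac14|\mathbf m|^2\big].
\end{gathered}
\end{equation}
Minimizers among $L$-periodic states exist by weak compactness.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $(\mu,\Omega)$ be regular. There are $U_0,c>0$ such that the following holds for $0<U<U_0$ and $1\le L\le e^{c/U}$. Up to a global phase, every minimizer of $\mathcal E$ among $L$-periodic states is the ground state of (\ref{bdg}) with parameters $\mu'=\mu+O(U)$, $\Omega'=\Omega+O(U)$ and $\Delta>0$. Its quasiparticle gap is of order $\Delta$, and}
\begin{equation}\label{gap}
\ln\frac1\Delta=\frac1{\lambda U}+O(1),\qquad
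\lambda=\frac14\int dk\,\delta(P)\,\frac{Z}{|\partial_\mu P|}\bigg|_{\Delta=0}>0 .
\end{equation}
\emph{In particular it is uniform, has no CDW, and satisfies $\Delta_B=-\Delta_A$.}

\medskip
The proof rests on the fact that only one fluctuation is easy to excite. This is the uniform staggered pair amplitude, $\alpha_{\vec r}=\alpha$ on A and $-\alpha$ on B. We write $x_\perp$ for the part of $x$ orthogonal to this complex direction.

\medskip\noindent\textbf{Lemma.} \emph{Let $(\mu,\Omega)$ be regular, and let $H$ have parameters $(\mu',\Omega',\Delta)$ in a small neighborhood of $(\mu,\Omega,0)$. Let $G_1$ be the projection on its negative spectrum. For an $L$-periodic state $G$, put $Q=G-G_1$, $\delta x=x(G)-x(G_1)$ and $\mathcal K=\Tr HQ$. Then, uniformly in the neighborhood,}
\begin{equation}\label{key}
\|\delta x_\perp\|^2\le C\ln(2L)\,\mathcal K .
\end{equation}

\noindent\emph{Proof.} Let $s_0'$ be the Fermi value of $s$ for $(\mu',\Omega')$, and put $\zeta(k)=s(k)-s_0'$. At $\Delta=0$, $D$ vanishes to exactly second order across the Fermi curve, so only $E_1$ vanishes there. Therefore $E_2\ge c$ throughout the zone. Near the curve we have $Z\asymp1$ and $P=P'(s)\zeta+O(\Delta^2)$, so (\ref{det}) gives
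\begin{equation}\label{E1}
E_1(k)\asymp|\zeta(k)|+\Delta .
\end{equation}

Split $Q$ into blocks with respect to the sign of $H$. The condition $G-G^2\ge0$ reads $Q^{++}-Q^{--}\ge Q^2$, an observation of \cite{bbhs}. Hence
\begin{equation}\label{Q2}
\mathcal K=\Tr|H|(Q^{++}-Q^{--})\ge\Tr|H|Q^2 .
\end{equation}
Let $Q_q(k)$ be the component of $Q$ taking momentum $k$ to $k+q$. The Fourier components $\delta x_q$ are fixed linear combinations of entries of $\int dk\,Q_q(k)$. We treat $q\neq0$ and $q=0$ separately.

\emph{Components with $q\ne0$.} Here $|q|\ge c/L$, where $|q|$ is the distance to the reciprocal lattice. By (\ref{E1}), (\ref{Q2}) and the Cauchy--Schwarz inequality,
\[
\sum_{q\neq0}\|\delta x_q\|^2\le C\mathcal K\max_{q\ne0}\chi(q),\qquad
\chi(q)=\int\frac{dk}{|\zeta(k)|+|\zeta(k+q)|}.
\]
Parametrize the Fermi curve by $k_l$ and put $\Phi_q(l)=s(k_l+q)-s(k_l)$. Near the curve use the coordinates $(\zeta,l)$. The denominator is at least $c(|\zeta|+|\Phi_q(l)|)$, so
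\begin{equation}\label{chi}
\chi(q)\le C+C\int dl\,\ln_+\frac1{|\Phi_q(l)|}.
\end{equation}

We claim that $\Phi_q$ does not vanish on any arc. The equation $s=s_0'$ is the cubic
\[
(z_1+z_2+z_3)(z_1z_2+z_2z_3+z_3z_1)=s_0'\,z_1z_2z_3 .
\]
It meets each coordinate line in three distinct points. A singular point elsewhere requires $s_0'=0$ or $z_1^2=z_2^2=z_3^2$, and the latter gives $s_0'\in\{1,9\}$. So the cubic is smooth, and hence irreducible.

Now $s=3+\sum_Re^{ik\cdot R}$, summed over the six shortest lattice vectors. If $s(k+q)-s(k)$ vanished on an arc, it would be divisible by $s-s_0'$. The quotient would be constant, by comparison of Newton polygons. All six numbers $e^{iq\cdot R}$ would then be equal. Since one $R$ is the sum of two others, they would equal $1$, contradicting $q\ne0$. The same argument shows that no directional derivative of $s$ vanishes on an arc.

The functions $\Phi_q/|q|$, together with their limits as $q\to0$ and with $s_0'$ in a small closed interval, thus form a compact family of analytic functions with no zero of infinite order. By compactness there is an $N$ such that, at every point, some derivative of order at most $N$ exceeds a fixed constant in modulus. Recall the sublevel estimate \cite{ccw}: if $|\Phi^{(j)}|\ge1$ on an interval and $j\ge1$, then $\{|\Phi|<e\}$ has length at most $C_je^{1/j}$. It shows that $\int dl\,\ln_+(|q|/|\Phi_q|)\le C$. By (\ref{chi}), $\chi(q)\le C\ln(2L)$.

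\emph{Components with $q=0$.} Replace $G$ by its translation average, which changes neither $\mathcal K$ nor $\delta x_0$. Each component of $\delta x_\perp$ is $\int dk\,\tr OQ(k)$ for a constant matrix $O$. This matrix either conserves particle number or is a pairing field with $\Delta_A=\Delta_B$. We estimate the diagonal and off-diagonal blocks of $Q$ separately, as in \cite{flls}.

The function $v(k)=\tr(Q^{++}-Q^{--})$ lies in $[0,8]$ and satisfies $\int E_1v\le\mathcal K$. By (\ref{E1}), the set $\{E_1<e\}$ has measure at most $Ce$. So $\int v\le Ce+\mathcal K/e$ for every $e>0$. The diagonal blocks therefore contribute at most $C\sqrt{\mathcal K}$.

Let $O_{i,-j}$ be the matrix element between the levels $E_i$ and $-E_j$. By (\ref{Q2}), the square of the off-diagonal contribution is at most
\[
C\mathcal K\int dk\sum_{i,j}\frac{|O_{i,-j}|^2}{E_i+E_j}.
\]
Only the term $i=j=1$ near the Fermi curve can be large. At $\Delta=0$ its two states are, in the original basis, the particle $(\psi_k,0)$ and the hole $(0,\psi_{-k}^*)$. A number-conserving $O$ does not connect them. Inversion gives $h(-k)=\eta_1h(k)\eta_1$, so if $\psi_k=(\psi_A,\psi_B)$ we may take $\psi_{-k}=(\psi_B,\psi_A)$. The element of the even pairing field is then proportional to the conjugate of $\psi_A\wedge\psi_B+\psi_B\wedge\psi_A=0$.

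For $|\zeta|\ge C\Delta$, turning on $\Delta$ changes the two eigenvectors by $O(\Delta/|\zeta|)$. Hence $|O_{1,-1}|\le C\Delta/E_1$ for all $\zeta$. Finally $\int dk\,\Delta^2/E_1^3\le C$ by (\ref{E1}). \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 1.} Let $\Pi$ be the orthogonal projection onto local data of the form $\alpha_{\vec r}=\pm\bar\alpha$ (on A and B), $n_{\vec r}=\bar n$, $\mathbf m_{\vec r}=(0,0,\bar m)$. Given a minimizer $G$, put $\bar x=\Pi x(G)$, and choose the global phase so that $\bar\alpha\ge0$. Let $H$ have parameters
\[
\mu'=\mu+U\bar n/2,\qquad\Omega'=\Omega-U\bar m/2,\qquad\Delta=U\bar\alpha .
\]
These are within $O(U)$ of $(\mu,\Omega,0)$, so the Lemma applies. Since $W$ is quadratic, every state $G'$ satisfies
\begin{equation}\label{lin}
\mathcal E(G')=\tfrac12\Tr HG'+W(x(G')-\bar x)+{\rm const}.
\end{equation}
The ground state $G_1$ of $H$ is invariant under translations, and under the sixfold rotation combined with $p\to ip$. Hence $x(G_1)=\Pi x(G_1)$, and
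\[
\mathcal E(G)-\mathcal E(G_1)=\tfrac12\mathcal K+W((1-\Pi)\delta x)-W(\Pi\,\delta x)\ \ge\ \tfrac12\mathcal K-U\|\delta x_\perp\|^2 .
\]
The inequality holds because the staggered pair amplitude, which the Lemma does not control, enters $-W(\Pi\,\delta x)$ with a positive sign. For small $U_0$ and $c$, (\ref{key}) bounds the right side below by $\mathcal K/4$. Minimality forces $\mathcal K=0$. Since $H(k)$ is invertible almost everywhere, (\ref{Q2}) gives $G=G_1$.

It remains to find $\Delta$. By the Hellmann--Feynman theorem, the staggered amplitude of $G_1$ is $\alpha(\Delta)=\frac18\int dk\,\partial_\Delta\sum_iE_i$. Away from the Fermi curve, $\sum_iE_i$ is smooth and even in $\Delta$. Near the curve the same is true of $E_2+E_3+E_4$ and of $J=E_2E_3E_4$. There (\ref{det}) gives
\[
\partial_\Delta E_1=\frac{\Delta Z}{J\sqrt{P^2+\Delta^2Z}}+O(\Delta).
\]
On the curve at $\Delta=0$ we have $J=|\partial_\mu P|$. Integrating across it,
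\begin{equation}\label{alpha}
\alpha(\Delta)=\lambda'\Delta\ln(1/\Delta)+O(\Delta),\qquad\lambda'=\lambda+O(U).
\end{equation}

Suppose that the minimizer has $\Delta=0$. Let $G'$ be the ground state for $(\mu',\Omega',\Delta')$, and put $\mathcal K'=\Tr H(G'-G)$. Since $G'$ minimizes its own quadratic Hamiltonian, $\frac12\mathcal K'\le4\Delta'\alpha(\Delta')$. By (\ref{lin}) and (\ref{key}),
\[
\mathcal E(G')-\mathcal E(G)\le C\Delta'\alpha(\Delta')-2U\alpha(\Delta')^2 .
\]
By (\ref{alpha}) this is negative for small $\Delta'$, a contradiction. So $\Delta>0$. The equation $\Delta=U\alpha(\Delta)$ now gives (\ref{gap}), and (\ref{E1}) gives the gap. \hfill$\square$

\section{Exact Phase Diagram and Majorana Modes}

We now allow any $\Delta>0$. Let $I$ be the total Chern number of the four negative-energy bands of $H(k)$. We orient the zone so that the lowest band of $h$ has Chern number $+1$, as in \cite{wu}. The bracket $[\,\cdot\,]$ equals $1$ if its conditions hold and $0$ otherwise.

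\medskip\noindent\textbf{Theorem 2.} \emph{For $\Omega,\Delta>0$ and any $\mu$, the gap of (\ref{bdg}) closes exactly on the following walls:}
\begin{center}
\begin{tabular}{ll}
$y=9\pm6\Omega$ & at $\Gamma$,\\
$y=0$ & at $K$ and $K'$,\\
$F_M=0$ & at the three $M$ points,\\
$F_N=0$ with $-3<y<0$ & at six points inside the $KM$ segments.
\end{tabular}
\end{center}
\emph{The last wall exists only for $\Omega>2\sqrt3$. Off the walls,}
\begin{equation}\label{I}
\begin{aligned}
I={}&-[y<9+6\Omega]+2\,[y<0]+{\rm sgn}(3-\Omega)\,[y<9-6\Omega]\\
&+3\,[F_M<0]-6\,[F_M<0,\ y<0,\ F_N<0].
\end{aligned}
\end{equation}
\emph{The values taken by $I$ are exactly $-2,-1,0,1,2,3,4$.}

\medskip\noindent\emph{Proof.} We locate the zeros of $D$, find the size of each jump of $I$, and then fix the signs. We use two consequences of (\ref{FMN}). First, $F_M\le0$ implies $\mu\neq0$. Second,
\begin{equation}\label{NM}
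4F_N=(9-y)F_M+(y+3)\big(12\Omega^2+(9-y)^2\big).
\end{equation}
Also, the $z_j$ are the roots of $z^3-fz^2+\bar fz-1$. So $f^3$ determines $k$ up to permutations of the $z_j$ and reciprocal lattice vectors.

\emph{Zeros.} For $1<s<9$ we have $Z>0$, so $D>0$. At $s=9$ we have $Z=0$ and $D=P(9)^2$, which gives the first wall. At $s=1$, a zero requires $F_M=0$, and then $w=0$. By (\ref{geo}) this means $f^3=-1$, which gives the $M$ points.

For $s<1$ we have $\beta>0$. If $\kappa>0$ then $Z>0$, and if $\kappa=0$ then $P>0$, both by (\ref{small}). If $\kappa<0$, rewrite $D$ as a sum of three nonnegative terms:
\begin{equation}\label{sos}
D=(u^2+d\beta+\kappa)^2-4\kappa u^2+96d\mu^2\rho^3(1+\cos3\varphi).
\end{equation}
A zero requires $y=-3\rho$ and, by (\ref{u0}), $\rho F_N=0$. The case $\rho=0$ is the $K$ wall. Otherwise $F_N=0$ and $-3<y<0$, which forces $\Omega^2>(9-y)^2/(4|y|)>12$. Then $F_M<0$ by (\ref{NM}), so $\mu\ne0$ and $f^3=-\rho^3$. These are six points on the $KM$ segments, forming one orbit of the sixfold rotation. Conversely, $D$ vanishes at all the listed points.

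\emph{Sizes of the jumps.} Cross a wall transversally with a parameter $t$, and suppose that $D(k,t)$ has a nondegenerate Hessian at its zero. The kernel of $H$ then has dimension two, because its dimension is even and at most the order of vanishing of $D$. The two levels near zero are those of a matrix $\mathbf h\cdot\boldsymbol\tau$ with $|\mathbf h|^2\asymp D$. So $\mathbf h(k,t)$ has an invertible Jacobian, and the point changes $I$ by $\pm1$. Points related by rotation contribute equally. We check nondegeneracy wall by wall.

At $\Gamma$ we have $Z\asymp|k|^2$ and $P(s)=P(9)+O(|k|^2)$, and the zeros of $P(9)$ in $y$ are simple.

At $K$ we have $D=y^2((y-9)^2+36d)$. Threefold symmetry forbids terms linear in $k-K$. On the wall, (\ref{sos}) gives $D\ge36|\kappa|\rho^2$, where $\kappa\to-9d$ and $\rho\asymp|k-K|$.

Near $M$, write $(z_1,z_2,z_3)=(-e^{i(\vartheta+\delta)},-e^{i(\vartheta-\delta)},e^{-2i\vartheta})$. Then $Z$ is even in $\delta$ and in $\vartheta$. On $\delta=0$ we have $s=5-4\cos3\vartheta$, so $Z\asymp\vartheta^2$. On $\vartheta=0$ and on the wall, (\ref{small}) gives $Z=48(y+3)^2\delta^2+O(\delta^4)$. Also $P=F_M+O(\delta^2+\vartheta^2)$, and $\partial_dF_M=16$ at fixed $y$. So the Hessian is nondegenerate unless $y=-3$.

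On the last wall, the three terms of (\ref{sos}) are squares of functions whose differentials in $(d,\rho,\varphi)$ are independent at fixed $y$. Indeed, $\partial_d(d\beta+\kappa)=-4\rho(3+\rho)\neq0$ and $\partial_\rho u=3$. Here $(\rho,\varphi)$ are local coordinates on the zone, because the $z_j$ are distinct.

\emph{Signs.} By the symmetry $\mu\to-\mu$ we may take $\mu\le0$. Start at $\mu=0$ and very large $\Delta$, where $I=0$. Lower $\Delta$ until $y$ has the desired value, and then lower $d$ at fixed $y$. The first leg meets only the $\Gamma$ and $K$ walls, and the second leg meets only the other two. The sign of each jump is constant on a connected nondegenerate piece of wall. The jumps along the path are therefore as follows, with every $\varepsilon=\pm1$:
\begin{center}
\begin{tabular}{ll}
$y=9+6\Omega$: & $\varepsilon_\Gamma$,\\
$y=0$: & $2\varepsilon_K$,\\
$y=9-6\Omega$: & $\varepsilon_<$ if $\Omega<3$, and $\varepsilon_>$ if $\Omega>3$,\\
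$F_M=0$: & $3\varepsilon_M$ if $y>-3$, and $3\varepsilon_M'$ if $y<-3$,\\
$F_N=0$: & $6\varepsilon_N$.
\end{tabular}
\end{center}

By (\ref{NM}), the last wall ends on the $M$ wall at $y=-3$. Passing on either side of this junction gives $3\varepsilon_M+6\varepsilon_N=3\varepsilon_M'$. Hence $\varepsilon_N=\varepsilon_M'=-\varepsilon_M$.

At $\mu=0$, fixed $\Delta$ and $\Omega\to\infty$, the term $-\Omega\sigma_3$ dominates and $I=0$. So $\varepsilon_\Gamma+2\varepsilon_K+\varepsilon_>=0$, which gives $\varepsilon_>=\varepsilon_\Gamma=-\varepsilon_K$.

When $\mu$ lies in a band gap and $\Delta\to0$, $I$ is twice the sum of the Chern numbers $c_n$ of the filled bands. We need only their parities. For an inversion-symmetric band, $(-1)^{c_n}$ is the product of the inversion eigenvalues at the four invariant momenta \cite{hpb}. In the periodic gauge these momenta have $(f,|\mathbf g|)=(3,0),(1,2),(1,2),(-1,2)$. The inversion is $\eta_1$, and the energies are $\eta_1f\pm\sqrt{|\mathbf g|^2+\Omega^2}$. The first band has eigenvalues $(-,-,-,+)$. For $\Omega<3$ the second has $(-,+,+,-)$. So $c_1$ is odd, and $c_2$ is even for $\Omega<3$, in agreement with \cite{wu}.

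At $\mu=0$ and $\Omega<3$, we get $\varepsilon_<-\varepsilon_\Gamma=2(c_1+c_2)$, so $\varepsilon_<=-\varepsilon_\Gamma$. In the gap above the first band we have $\max(0,9-6\Omega)<y<9$ and $F_M<0$. There $\varepsilon_\Gamma+3\varepsilon_M=2c_1$, so $\varepsilon_M=-\varepsilon_\Gamma=c_1=1$.

This fixes all the signs. Equation (\ref{NM}) also shows that $F_M<0$ implies $F_N<0$ when $y\le-3$. Together these give (\ref{I}).

Finally, the first line of (\ref{I}) takes the values $-1,0,1,2$. If $F_M<0$, then $|y-5|<2\sqrt{\Omega^2+4}$. This implies $\max$ or $\min$ bounds as follows: always $y<9+6\Omega$; for $\Omega\le3/2$ also $y>0$; and for $\Omega\ge3/2$ also $y>9-6\Omega$. So in this region $I\in\{2,3,4,-2\}$. The table below shows that all seven values occur. \hfill$\square$

\medskip
Formula (\ref{I}) can be compared with the three topological points in Fig.~4(b--d) of \cite{hyw}. In our units they are
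\[
(\mu,\Omega,\Delta)=(-1,\,1.6,\,0.576),\quad(-1.7,\,1.6,\,1.046),\quad(-1.3,\,2.2,\,0.614),
\]
where we read $\mu$ as the chemical potential in the BdG matrix. They have $F_M>0$ and $y\approx-1.23,\ 1.42,\ -2.77$. The formula gives $I=2,-1,1$, which are the values reported there.

A regular point lies on no wall at $\Delta=0$. The ground states of Theorem 1 therefore have the TKNN number obtained by setting $\Delta=0$ in (\ref{I}). Put
\[
\mu_\pm=\sqrt{\Omega^2+4}\pm1,\qquad\mu_N=\Big(9-\Omega^2+2\Omega\sqrt{\Omega^2-9}\Big)^{1/2}.
\]
The weak-coupling phase diagram, in units of $t_\parallel/2$, is then:
\begin{center}
\begin{tabular}{llr}
\hline
rotation & chemical potential & $I$\\
\hline
any $\Omega>0$ & $\mu_+<|\mu|<\Omega+3$ & $-1$\\
any $\Omega>0$ & $\sqrt{\Omega^2+9}<|\mu|<\mu_+$ & $2$\\
$0<\Omega<3/2$ & $\mu_-<|\mu|<3-\Omega$ & $3$\\
$0<\Omega<3/2$ & $\Omega<|\mu|<\mu_-$ & $0$\\
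$\Omega>3/2$ & $|3-\Omega|<|\mu|<\mu_-$ & $1$\\
$3/2<\Omega\le2\sqrt3$ & $\mu_-<|\mu|<\Omega$ & $4$\\
$\Omega>2\sqrt3$ & $\mu_-<|\mu|<\mu_N$ & $-2$\\
$\Omega>2\sqrt3$ & $\mu_N<|\mu|<\Omega$ & $4$\\
\hline
\end{tabular}
\end{center}

By the bulk-edge correspondence, each phase carries a net number $|I|$ of chiral Majorana modes on an edge, and odd $I$ gives an unpaired Majorana mode in a vortex \cite{read,kitaev}. The first row is a non-Abelian TS at every rotation speed. The third row describes the effect of OSR on the f-wave state of \cite{lee} when the Fermi curve surrounds $\Gamma$. An arbitrarily slow rotation gaps its nodes and gives a non-Abelian TS with three co-propagating edge modes. The phase $I=4$, with four such modes, begins at $\Omega=3t_\parallel/4$. The phase $I=-2$ begins at $\Omega=\sqrt3\,t_\parallel$.

\section{Conclusions}

We have computed the BdG determinant of the p-band honeycomb superfluid with OSR in closed form. It gives all phase boundaries and the TKNN number for every $\mu$, $\Omega$ and $\Delta$ with $\Delta_B=-\Delta_A$ and no CDW. The phases $I=-2,3,4$ are added to those previously known in this model, and no others exist in this family. At weak attraction all seven phases are mean-field ground states, and a TS needs no minimum rotation speed.

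These results are within mean-field theory. The constants $U_0$ and $c$ depend on $(\mu,\Omega)$ and are not explicit, and Theorem 1 does not cover periods as long as the coherence length $1/\Delta$. Whether the new phases survive the competition with the CDW at $U=3t_\parallel$ remains open.

\end{document}
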